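\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\std}{\mathrm{st}}
\newcommand{\bsum}{\mathbin{\natural}}


\begin{document}
\title{Doubles, twist spuns, and the topology of Lagrangian fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 18$ we construct a Legendrian sphere in the standard contact $S^{2n-1}$ with infinitely many exact Lagrangian fillings, no two of which are homotopy equivalent. Earlier constructions gave any finite number of topological types. All of our fillings are flexible, so the Legendrian boundary of a flexible Lagrangian does not determine its homotopy type. This answers a question of Eliashberg, Ganatra and Lazarev. For even $n$ we also obtain a Weinstein structure on $T^*S^n$ containing closed exact Lagrangians of infinitely many homotopy types. The proof twist spins a filling that has less symmetry than its boundary. The result is a Legendrian loop of a symmetric double, whose monodromy is detected by an unstable class in $\pi_8(S^4)$.
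\end{abstract}

\maketitle

\section{Introduction}

This article concerns the number of different manifolds that can fill a single Legendrian in the standard contact sphere. We show that in high dimensions this number can be infinite, even for a Legendrian sphere and even among flexible fillings. The method is related to the work of Hughes and Roy \cite{HR} on \emph{doubling} and \emph{twist-spinning}. Two principles appear there. A filling can be spun along those symmetries of its boundary that fix it, and the symmetric double of a filling retains only topological information. We use the first principle to build a Legendrian loop of a double, and the second to transfer that loop to the boundary of a flexible Lagrangian. Cutting and regluing along the loop then changes the homotopy type of a filling without changing its boundary.

\subsection{Scientific context}

For a Legendrian knot in $S^3$, the Thurston--Bennequin number determines the genus of an orientable exact filling \cite{Chantraine}. There can still be infinitely many fillings up to Hamiltonian isotopy, as Casals and Gao discovered \cite{CasalsGao}. Infinite families were later found for spherical spuns \cite{Golovko1}, for higher-dimensional spheres \cite{CSC}, and for twist-spun tori \cite{HR}. The members of each of these families are diffeomorphic to one another.

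In higher dimensions the topology of the filling can vary. Cao, Gallup, Hayden and Sabloff \cite{CGHS} constructed, for each $N$, a Legendrian with at least $N$ pairwise non-homeomorphic fillings. Lazarev \cite{LazarevMax} obtained further finite collections by flexible methods, and Golovko \cite{Golovko2} realized any finite number of topological types by infinitely many Hamiltonian isotopy classes each. In all of these results the Legendrian depends on the number of types. Contact manifolds with infinitely many non-homeomorphic Stein fillings have long been known \cite{OS}, but to our knowledge the relative question has remained open.

\begin{question}\label{q: infinite}
Can a closed Legendrian in $(S^{2n-1},\xi_{\std})$ have infinitely many pairwise non-homeomorphic exact Lagrangian fillings?
\end{question}

More rigidity is known for the \emph{flexible} Lagrangians of Eliashberg, Ganatra and Lazarev \cite{EGL}. Under suitable hypotheses, the boundary of such a Lagrangian determines its cohomology \cite{LazarevFlex} and the algebra of chains on its based loop space \cite{EL}. This supports a positive answer to the following problem.

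\begin{question}[{\cite[Problem 4.13]{EGL}}]\label{q: EGL}
Is the topology of a flexible Lagrangian determined by its Legendrian boundary?
\end{question}

\subsection{Main results}

\subsubsection{Fillings of Legendrian spheres}
A single example answers Question~\ref{q: infinite} positively and Question~\ref{q: EGL} negatively.

\begin{theorem}\label{thm: intro_main}
For every $n\geq 18$ there is a Legendrian sphere $\La\subset (S^{2n-1},\xi_{\std})$ with embedded exact Lagrangian fillings $L_1,L_2,\ldots\subset B^{2n}$, no two of which are homotopy equivalent. Each $L_k$ is flexible and orientable, has vanishing Maslov class, and has fundamental group $\Z$. Exactly $2^k$ elements of $\pi_8(L_k)$ have finite orbit under $\pi_1(L_k)$.
\end{theorem}

We do not claim that the bound on $n$ is sharp. Our method gives no information about Legendrian surfaces, a case singled out in \cite[Problem 4.13]{EGL}.

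\subsubsection{Closed Lagrangians}
Let $M$ be a closed manifold. Attaching a Weinstein handle along the boundary of a flexible copy of $M\setminus D^n$ gives a Weinstein manifold $W(M)$ that contains $M$. Problem 4.12 of \cite{EGL} asks whether $W(M)$ remembers $M$. Problem 3.5(ii) there asks whether a closed flexible Lagrangian is the only closed regular Lagrangian in its ambient domain, up to Hamiltonian isotopy. Both statements fail already for homotopy types.

\begin{corollary}\label{cor: intro_closed}
For every $n\geq 18$ there is a Weinstein manifold $W^{2n}$, with one $0$-handle and one $n$-handle, that contains infinitely many pairwise non-homotopy-equivalent closed flexible Lagrangians. For even $n$ it is diffeomorphic to $T^*S^n$ and lies in the standard formal class.
\end{corollary}

In a standard cotangent bundle, by contrast, every closed exact Lagrangian is simple homotopy equivalent to the base \cite{AK}. The recently announced counterexample to the nearby Lagrangian conjecture \cite{OpenAI} is diffeomorphic to the base.

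\subsubsection{Legendrian loops of doubles}
Both results come from the following loop. Let $F$ be $S^4\times S^{n-9}$ with two open disks removed, and let $P=F\times D^5$. The boundary of $P$ is the double of $F\times D^4$.

\begin{theorem}\label{thm: intro_loop}
For $n\geq 18$ there are a flexible Lagrangian embedding of $P$ in $B^{2n}$ and a Legendrian loop of its boundary whose monodromy does not preserve the kernel of $\pi_8(\p P)\to\pi_8(P)$.
\end{theorem}

The proof has three steps. We first use an explicit cubic polynomial to realize $F$ as an $\SO(3)$-invariant filling of an $\SO(5)$-invariant Legendrian link. The nonzero element of $\pi_4(\SO(3))$ dies in $\SO(5)$, so we can twist spin $F$ over a $5$-disk, and this gives a loop of $\p P$. Finally, we compute the monodromy with the $J$-homomorphism.

\begin{remark}
Twist-spinning is due to Ekholm and K\'alm\'an \cite{EK}, and a version with several parameters appears in \cite{SS}. Doubling is due to Ekholm \cite{Ekholm}. The spinning of symmetric fillings over a circle appears in \cite[Section 6]{HR}. Proposition~\ref{prop: double} below is a form of the theorem of Courte and Ekholm \cite{CE}, and we reproduce their argument in order to keep track of parametrizations; flexible fillings of doubles are also studied by Yildirim \cite{Yildirim}. The construction of $F$ uses graphs of differentials of homogeneous functions, as in \cite{AS}, and the clean version of Polterovich surgery \cite{Polterovich, MW}.
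\end{remark}

\subsection{Organization}
Sections~\ref{sec: symp} and \ref{sec: homotopy} collect what we need from symplectic topology and homotopy theory. Section~\ref{sec: doubles} treats symmetric doubles. Theorem~\ref{thm: intro_loop} is proved in Section~\ref{sec: twist}, and Theorem~\ref{thm: intro_main} and Corollary~\ref{cor: intro_closed} are deduced in Section~\ref{sec: applications}.

\section{Background - Symplectic Topology}\label{sec: symp}

\subsection{Fillings and Legendrian loops}\label{sub: fillings}

We pass freely between a Liouville domain and its completion, and between a compact filling and its conical extension. The ideal boundary $\p_\infty X$ of a Liouville manifold $(X,\la)$ is the space of Liouville trajectories that escape to infinity. A diffeomorphism preserving $\la$ therefore induces a contactomorphism of $\p_\infty X$. All contactomorphisms in this article preserve the coorientation.

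Call a primitive of the standard symplectic form on $\C^n$ \emph{admissible} if its Liouville field has at most linear growth and points out of all sufficiently large round spheres. Admissible forms make up a convex set containing the radial form $\la_{\std}$, so Gray's theorem identifies their ideal boundaries with $(S^{2n-1},\xi_{\std})$. Suppose that two admissible forms both vanish on a Lagrangian $L$ outside a compact set. Then the Gray vector field of the linear homotopy between them is tangent to $\p L$. The two forms thus define the same parametrized Legendrian boundary, up to isotopy.

A Lagrangian embedding of $L$ in $\C^n$ trivializes $TL\otimes\C$. We call a trivialization of $TL\otimes\C$ a \emph{framing}.

\begin{definition}
Let $\iota\colon\La\to S^{2n-1}$ be a Legendrian embedding. A \emph{Legendrian loop with monodromy} $\psi\in\operatorname{Diff}(\La)$ is a Legendrian isotopy from $\iota$ to $\iota\circ\psi$.
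\end{definition}

\begin{lemma}\label{lem: contacto}
If $\Psi$ is a contactomorphism of $S^{2n-1}$, then $\Psi\circ\iota$ is Legendrian isotopic to $\iota$.
\end{lemma}

\begin{proof}
The complement of a point in $S^{2n-1}$ is the standard $\R^{2n-1}$, so the image of $\iota$ lies in a Darboux ball. Any two contact embeddings of this ball are isotopic \cite[Theorem 2.6.7]{Geiges}.
\end{proof}

\subsection{Flexible Lagrangians}

A Lagrangian cobordism in a Weinstein cobordism of dimension $2n\geq 6$ is \emph{regular} if the Weinstein structure can be deformed so that the Liouville field is tangent to it. It is \emph{flexible} if, in addition, the complementary Weinstein cobordism can be taken to be flexible. Regular Lagrangians are exact. We use the following results of \cite{EGL}, numbered as in the arXiv version.

\begin{theorem}[{\cite[Lemma 3.2, Theorem 4.2, Remark 4.3]{EGL}}]\label{thm: EGL}
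Let $L$ be a connected $n$-dimensional cobordism with $\p_+L\neq\emptyset$.
\begin{enumerate}[(i)]
\item A Lagrangian embedding of $L$ is flexible if and only if it is regular, with a tangent Weinstein structure whose $n$-handles are attached along links that are loose in the complement of $L$.
\item In a flexible Weinstein cobordism, every formal Lagrangian embedding of $L$ is formally isotopic to a flexible one. The isotopy can be fixed near $\p_-L$ if the embedding is already Lagrangian there.
\item Let $f_0,f_1\colon L\to (B^{2n},\omega)$ be flexible, and let $h$ be a diffeomorphism of $B^{2n}$ with $h\circ f_0=f_1$. Suppose that $h^*\omega$ is homotopic to $\omega$ through nondegenerate $2$-forms vanishing on $f_0(L)$. Then there is a symplectomorphism $\tilde h$ of the completion with $\tilde h\circ f_0=f_1$.
\end{enumerate}
\end{theorem}

The map $\tilde h$ comes from a Weinstein homotopy and is conical at infinity. By (i), a concatenation of flexible Lagrangians is flexible. Also by (i), if $L\subset\C^{n-1}$ is regular then $L\times\R\subset\C^{n-1}\times\C$ is flexible, since the product Weinstein structure has no $n$-handles.

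We now translate (ii) and (iii) into statements about framings.

\begin{lemma}\label{lem: existence}
Let $C$ be a connected framed $n$-dimensional cobordism with $\p_+C\neq\emptyset$.
\begin{enumerate}[(a)]
\item If $\p_-C=\emptyset$, then $C$ has a flexible embedding in $B^{2n}$ that induces the framing.
\item Let $\iota\colon\p_-C\to S^{2n-1}$ be a Legendrian embedding whose cylinder induces the given framing near $\p_-C$. Then $C$ has a flexible embedding in $[0,1]\times S^{2n-1}\subset\C^n$ with negative end $\iota$ that induces the framing, up to homotopy relative to $\p_-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Corollary 4.4]{EGL}, and the same proof gives (b). Since $S^{2n-1}$ is $(2n-2)$-connected, the cylinder over $\iota$ extends to a map of cobordisms. The framing is a Lagrangian monomorphism covering this map, and for the same reason we may assume that it takes the outward normal along $\p_+C$ to the Liouville field. By the Smale--Hirsch theorem, it is homotopic relative to the negative end to the differential of an immersion of cobordisms. Remove the finitely many double points by pushing them along arcs and out through $\p_+C$. This gives a formal Lagrangian embedding, to which Theorem~\ref{thm: EGL}(ii) applies.
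\end{proof}

\begin{lemma}\label{lem: uniqueness}
Let $Q$ be a connected $n$-manifold, $n\geq 6$, built from handles of index at most $n-3$. If two flexible embeddings $f_0,f_1\colon Q\to B^{2n}$ induce homotopic framings, then $f_0|_{\p Q}$ and $f_1|_{\p Q}$ are Legendrian isotopic.
\end{lemma}

\begin{proof}
Hudson's unknotting theorem says that two neat embeddings of $Q^n$ in $B^{2n}$ are ambient isotopic whenever $(Q,\p Q)$ is $1$-connected; see \cite[Chapter 10]{Hudson1}, and \cite{Hudson2} for the smooth category. Our pair is $2$-connected. So there is an isotopy $h_s$ of $B^{2n}$ with $h_0=\mathrm{id}$ and $h_1\circ f_0=f_1$.

The maps $d(h_s\circ f_0)$ form a path of monomorphisms $TQ\to\C^n$ from $df_0$ to $df_1$. The homotopy of framings gives a second such path, consisting of Lagrangian monomorphisms. The two paths are homotopic with fixed ends, because the Stiefel manifold $V_n(\R^{2n})$ is $(n-1)$-connected and $Q$ retracts to a complex of dimension at most $n-3$. By homotopy lifting, the path $dh_s$ deforms with fixed ends to a path of bundle isomorphisms $A_s\colon TB^{2n}\to B^{2n}\times\C^n$ for which $A_s\circ df_0$ is Lagrangian. The forms $A_s^*\omega$ verify the hypothesis of Theorem~\ref{thm: EGL}(iii). Hence the two boundaries differ by a contactomorphism, and Lemma~\ref{lem: contacto} applies.
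\end{proof}

\section{Background - Homotopy Theory}\label{sec: homotopy}

We use Toda's notation and the following computations from \cite[Chapters V and XIV]{Toda}:
\[
\pi_6(S^3)=\Z/12,\qquad \pi_7(S^3)=\F_2\{\nu'\eta_6\},\qquad \pi_8(S^4)=\F_2\{\nu_4\eta_7,\ \Sigma(\nu'\eta_6)\}.
\]
Here $\nu'$ generates the $2$-primary part of $\pi_6(S^3)$. We also have $\pi_8(S^6)\cong\pi_8(S^7)\cong\F_2$. Throughout the article,
\[
\alpha:=\Sigma(\nu'\eta_6)\in\pi_8(S^4).
\]

For a map $\theta\colon S^4\to\SO(d)$, the class $J_d(\theta)\in\pi_{d+4}(S^d)$ is represented by the map $\p(D^d\times D^5)\to D^d/\p D^d$ that equals $\theta(u)z$ at $(z,u)\in D^d\times S^4$ and is constant elsewhere. Equivalently, $J_d$ is induced by the natural map $\SO(d)\to\Omega^dS^d$. It satisfies $J_{d+1}(\theta)=\pm\Sigma J_d(\theta)$; see \cite[Chapter XI]{Whitehead}.

\begin{lemma}\label{lem: theta}
There is a smooth map $\theta\colon S^4\to\SO(3)$ that is null-homotopic in $\SO(5)$ and satisfies $J_4(\theta)=\alpha$.
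\end{lemma}

\begin{proof}
Let $\rho\colon S^3\to\SO(3)$ be the double cover and put $\theta=\rho\circ\eta_3$. The class of $\rho$ in $\pi_3(\SO(5))=\pi_3(\SO)\cong\Z$ is twice a generator. Since $\eta_3$ is a suspension of order two, $\theta$ is null-homotopic in $\SO(5)$.

The stabilization of $J_3(\rho)$ is twice a generator of $\pi_3^s=\Z/24$. It has order $12$, so $J_3(\rho)$ generates $\pi_6(S^3)$. Therefore $J_3(\theta)=J_3(\rho)\circ\eta_6=\nu'\eta_6$, and $J_4(\theta)=\alpha$.
\end{proof}

The next lemma supplies our invariant. Let $t$ generate $\pi_1(S^1\vee S^4\vee S^6)$, and let $a\in\pi_4$ and $a'\in\pi_6$ be the classes of the two spheres.

\begin{lemma}\label{lem: module}
For $k\geq1$, let $\Pi_k$ be the quotient of $\pi_8(S^1\vee S^4\vee S^6)$ by the $\Z[t^{\pm1}]$-submodule generated by $((1+t^k)a)\circ\alpha$. Then exactly $2^k$ elements of $\Pi_k$ have finite orbit under $t$.
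\end{lemma}

\begin{proof}
The universal cover is homotopy equivalent to a wedge of spheres $t^ia$ and $t^ia'$, with $i\in\Z$. The only basic Whitehead products of weight at least two and dimension at most $8$ are $[t^ia,t^ja]$ with $i<j$, and these have dimension $7$. By Hilton's theorem \cite[Chapter XI]{Whitehead}, $\pi_8$ is the free $\F_2[t^{\pm1}]$-module with basis
\[
a\circ\alpha,\qquad a\circ\nu_4\eta_7,\qquad a'\circ\eta_6\eta_7,\qquad [a,t^ja]\circ\eta_7\quad (j\geq1).
\]
Since $\alpha$ is a suspension, $((1+t^k)a)\circ\alpha=(1+t^k)(a\circ\alpha)$. Thus $\Pi_k$ is the direct sum of $\F_2[t^{\pm1}]/(1+t^k)$ and a free $\F_2[t^{\pm1}]$-module. The first summand has $2^k$ elements, and every nonzero element of the second has infinite orbit.
\end{proof}

\section{Legendrian doubles}\label{sec: doubles}

Let $\la$ be an admissible form on $\C^{n-1}$ that vanishes on a properly embedded Lagrangian $L$. The \emph{symmetric double} of $L$ is the Legendrian
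\[
\La(L,L):=\p_\infty(L\times\R)\subset\p_\infty(\C^{n-1}\times\C,\ \la+\la_{\std})=S^{2n-1}.
\]
It consists of two copies of $L$ glued along their boundaries, and it is parametrized by $\p(L\times D^1)$, canonically up to isotopy. The following result of Courte and Ekholm \cite{CE} does not require $L$ to be regular.

\begin{proposition}\label{prop: double}
Let $n\geq4$, and let $L$ be connected with nonempty boundary. As a parametrized Legendrian, $\La(L,L)$ is isotopic to the boundary of a flexible embedding of $L\times D^1$ in $B^{2n}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: existence}(a) there is a flexible embedding $L'$ of the same manifold with the same framing. Give the ambient space of $L'$ a tangent Weinstein structure. Then $L'\times\R$ is flexible. It therefore suffices to show that the parametrized isotopy class of a symmetric double depends only on the framing.

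\emph{Step 1: the half double.} Put $H=\p_\infty(L\times\R_{\geq0})$. This is a compact Legendrian with boundary, diffeomorphic to $L$. The unitary frame bundle of $\xi_{\std}$ is $U(n)$, so the formal class of $H$ as a Legendrian immersion is determined by the framing. By Gromov's $h$-principle \cite{EM}, $H$ and $H'=\p_\infty(L'\times\R_{\geq0})$ are joined by a Legendrian regular homotopy.

A generic such homotopy has finitely many double points in total. Since $L$ is connected with nonempty boundary, it has a spine of positive codimension, which we may choose to miss all of them. The homotopy is then an isotopy on a small neighborhood of the spine. Shrinking $L$ into this neighborhood gives a Legendrian isotopy from $H$ to $H'$.

\emph{Step 2: folding.} Let $H^+$ be $H$ with an outer collar added, and identify a neighborhood of $H^+$ with a neighborhood of the zero section in $J^1H^+$. The \emph{thin double} of $H$ is the Legendrian whose front consists of two disjoint graphs over the interior of $H$, joined along a cusp edge over $\p H$. Any two such fronts are isotopic, and standard neighborhoods are unique up to isotopy. So the parametrized isotopy class of the thin double depends only on that of $H$. By Step 1, it remains to show that $\La(L,L)$ is isotopic to the thin double of $H$.

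Let $H_\varphi=\p_\infty(L\times e^{i\varphi}\R_{\geq0})$, so that $\La(L,L)=H\cup H_\pi$. For $0<\varphi\leq\pi$ we have $H\cap H_\varphi=\p L$. Near $\p L$ the contact manifold is $J^1(\p L)\times\C$, with contact form
\[
dz_0-\la_{\mathrm{can}}+\tfrac12(s\,d\sigma-\sigma\,ds)=dz-\la_{\mathrm{can}}-\sigma\,ds,\qquad z=z_0+\tfrac12 s\sigma,
\]
where $s+i\sigma$ is the coordinate on $\C$. In these coordinates $H\cup H_\varphi$ is the product of $\p L$ with a Legendrian curve in $\R^3_{s,\sigma,z}$ made of two rays. Rounding the corner of this curve gives a Legendrian isotopy from $\La(L,L)$ to a smoothing of $H\cup H_\varphi$, for any small $\varphi>0$.

For small $\varphi$, the Legendrian $H_\varphi$ is the $1$-jet graph of a function on $H$. Near $\p H$ this function is $\frac12s^2\tan\varphi$. On the rest of $H$ it is positive, because rotation of $\C$ has positive contact Hamiltonian there. The rounded corner projects to a single cusp edge. The smoothing is therefore a thin double of $H$.
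\end{proof}

\section{Twist-spun fillings}\label{sec: twist}

In this section we construct a filling with less symmetry than its boundary, spin it, and compute the resulting monodromy. We fix $n\geq18$ and put $m=n-5$.

\subsection{A filling that breaks symmetry}

Write the points of $\R^m$ as
\[
q=(v,x,x',w,y)\in\R\times\R^4\times\R^2\times\R^2\times\R^{m-9},\qquad x=(x_0,x_1,x_2,x_3).
\]
Let $K=\SO(5)$ act on the coordinates $(x_1,x_2,x_3,x')$, and let $G=\SO(3)$ be the subgroup that fixes $x'$. For $\epsilon\geq0$ define
\[
g_\epsilon=v\big(|x|^2+|x'|^2-v^2-\epsilon^2\big)+\langle w,\ x_0w+2\epsilon x'\rangle+|y|^2 .
\]
Every $g_\epsilon$ is $G$-invariant, and $g_0$ is $K$-invariant.

\begin{lemma}\label{lem: critical}
The only critical point of $g_0$ is the origin. For $\epsilon>0$ the critical set of $g_\epsilon$ is the $3$-sphere
\[
Z=\{|x|=\epsilon,\ v=0,\ x'=w=0,\ y=0\}.
\]
A neighborhood of $Z$ is $G$-equivariantly identified with a neighborhood of $S^3\times0$ in $S^3\times\R^{m-3}$, where $G$ acts trivially on $\R^{m-3}$, in such a way that $g_\epsilon$ becomes a nondegenerate quadratic form on $\R^{m-3}$. The resulting normal framing of $Z$ is homotopic to the standard one.
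\end{lemma}

\begin{proof}
The critical point equations are
\begin{gather*}
x_0w+\epsilon x'=0,\qquad vx'+\epsilon w=0,\qquad 2vx_0+|w|^2=0,\\
vx_1=vx_2=vx_3=0,\qquad y=0,\qquad |x|^2+|x'|^2=3v^2+\epsilon^2 .
\end{gather*}
The first two give $(\epsilon^2-vx_0)w=0$. By the third, this reads $(\epsilon^2+\frac12|w|^2)w=0$, so $w=0$. It follows that $vx=0$ and $vx'=0$. Multiplying the last equation by $v^2$ now gives $v=0$. The remaining conditions are $\epsilon x'=0$ and $|x|^2+|x'|^2=\epsilon^2$, which proves the first two claims.

For $\epsilon>0$, put
\[
\hat v=|x|^2+|x'|^2-v^2-\epsilon^2,\qquad \hat w=x_0w+2\epsilon x'.
\]
Then $x/|x|\in S^3$ and the $G$-invariant functions $(v,\hat v,w,\hat w,y)$ are coordinates near $Z$, and
\[
g_\epsilon=v\hat v+\langle w,\hat w\rangle+|y|^2 .
\]
Scaling the term $x_0w$ in $\hat w$ to zero deforms the normal framing to the standard one.
\end{proof}

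Let $V$ be the diagonal linear vector field on $\R^m$ with weight $\frac13$ on $v,x,x',w$ and weight $\frac12$ on $y$. It is $K$-invariant and satisfies $Vg_0=g_0$. On $T^*\R^m=\C^m$ we use the admissible, $K$-invariant Liouville form
\[
\la_0=p\,dq-d\langle p,V\rangle .
\]
On the graph of the differential of a function $g$, this form restricts to $d(g-Vg)$.

Let $G$ act on $D^4\subset\R^4_x$, and hence on $S^4=D^4\cup_{S^3}D^4$. It fixes the point $e_0=(1,0,0,0)\in S^3$. With $e_0$ as base point, $S^4$ is the one-point compactification of the representation $\SO(3)\subset\SO(4)$.

\begin{proposition}\label{prop: F}
There is a properly embedded Lagrangian $F\subset T^*\R^m$ with the following properties.
\begin{enumerate}[(a)]
\item $F$ is $G$-invariant, and its part outside a large ball is $K$-invariant.
\item $F$ is diffeomorphic to $S^4\times S^{m-4}$ with two points removed.
\item $(\la_0-dh)|_F=0$ for a compactly supported $G$-invariant function $h$ on $T^*\R^m$.
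\item There is a $G$-equivariant map $r\colon F\to S^4$ that equals $e_0$ outside a compact set and has degree $\pm1$ on $S^4\times\{\mathrm{pt}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be a compactly supported radial function equal to $1$ on the unit ball, and put $g=g_0+\chi\cdot(g_\epsilon-g_0)$. Since $dg_0\neq0$ away from the origin, the critical set of $g$ is $Z$ when $\epsilon>0$ is small. The zero section $\Gamma_0$ and the graph $\Gamma_1$ of $dg$ therefore meet exactly along $Z$.

By Lemma~\ref{lem: critical} and a linear symplectic change of coordinates, a neighborhood of $Z$ in $T^*\R^m$ is modeled on $T^*S^3\times\C^{m-3}$, with
\[
\Gamma_0=S^3\times\R^{m-3},\qquad \Gamma_1=S^3\times i\R^{m-3}.
\]
The group $G$ acts only on the first factor.

Choose an embedded curve $\gamma\subset\C\setminus0$ as follows. It comes in along the positive real axis to a small radius $\delta$ and turns counterclockwise to angle $3\pi/4$. It then moves out to radius $\sqrt3\,\delta$, turns clockwise to angle $\pi/2$, and leaves along the positive imaginary axis. The signed area that it sweeps out, as seen from the origin, is zero. Round its corners while keeping this property. Near $Z$, replace $\Gamma_0\cup\Gamma_1$ by
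\[
S^3\times\{\zeta\,\omega : \zeta\in\gamma,\ \omega\in S^{m-4}\subset\R^{m-3}\}.
\]
This is Lagrangian, and it is embedded because $\gamma\cap(-\gamma)=\emptyset$. Call the result $F$. Property (a) holds because $g=g_0$ outside a ball.

Let $U$ be a tubular neighborhood of $Z$ in $\R^m$. As a $G$-manifold, $F$ consists of two copies of $\R^m\setminus U$, glued along $S^3\times S^{m-4}$ by the identity of $S^3$ times a fixed linear map. The sphere $Z$ is round and its normal framing is standard, so $S^m\setminus U=D^4\times S^{m-4}$. This proves (b).

In particular $F$ is simply connected, so $\la_0|_F$ has a primitive. This primitive is constant on each of the two ends. To compare the two constants, integrate $\la_0$ along a path that runs from one end to the other through the neck. By the area condition, the integral equals the one along a broken path in $\Gamma_0\cup\Gamma_1$ through a point of $Z$. The latter integral is zero, since $\la_0|_{\Gamma_0}=0$ and since $g-Vg$ vanishes both on $Z$ and at infinity. So the primitive can be taken with compact support. Extending it to $T^*\R^m$ and averaging over $G$ gives (c).

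For (d), let $\chi'\colon\R^m\to[0,1]$ be $G$-invariant, equal to $1$ on $\overline U$, and compactly supported in $\{x\neq0\}$. Map each copy of $\R^m\setminus U$ to the corresponding copy of $D^4$ by
\[
q\longmapsto \chi'(q)\,\frac{x}{|x|}+(1-\chi'(q))\,e_0 .
\]
On $\p U$ this is the projection to $S^3$. The two maps therefore glue, and the result has degree $\pm1$ on $S^4\times\{\mathrm{pt}\}$.
\end{proof}

We also write $F$ for the intersection of this Lagrangian with a large ball, outside of which it is $K$-invariant, $h=0$ and $r=e_0$. Since $m-4=n-9$, this is the manifold $F$ of the introduction. As there, we put $P=F\times D^5$.

\subsection{Spinning over a disk}

By Lemma~\ref{lem: theta} there is a smooth map $\Theta\colon\R^5\to K$ with
\[
\Theta(u)=\theta(u/|u|)\in G\qquad\text{for }|u|\geq1 .
\]
Take $D^5\subset\R^5$ to be a disk of large radius, and define
\[
\psi\colon\p P\to\p P,\qquad \psi(z,u)=(\Theta(u)z,\,u).
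\]
This is defined on $F\times\p D^5$ because $F$ is $G$-invariant, and on $\p F\times D^5$ because $\p F$ is $K$-invariant. The formula does not define a map on the interior of $P$.

\begin{remark}
If $D^5$ is replaced by an interval, then $\Theta$ becomes a Legendrian loop of $\p F$ that fixes the filling $F$. The Lagrangian trace of the family $\Theta(u)F$ is then the twist-spun filling $F\times_\Theta S^1$ of \cite{HR}, cut open along a fiber. The Lagrangian $\Phi(F\times\R^5)$ below is its analogue over a $5$-disk.
\end{remark}

\begin{proposition}\label{prop: loop}
There is a flexible embedding $f\colon P\to B^{2n}$ whose boundary has a Legendrian loop with monodromy homotopic to $\psi$.
\end{proposition}

\begin{proof}
Choose a radial vector field $V'=\kappa(|u|)\,u/|u|$ on $\R^5$, where $\kappa=0$ on $[0,1]$, $\kappa(s)=s/2$ for large $s$, and $0\leq\kappa'\leq\frac34$. Choose a function $\beta(u)$ that is $0$ for $|u|\leq1$ and $1$ for $|u|\geq2$. On $T^*\R^m\times T^*\R^5=\C^n$ consider
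\[
\la=\la_0+p_u\,du-d\langle p_u,V'\rangle-d(\beta h).
\]
The Hamiltonian vector field of $\beta h$ is bounded, and the eigenvalues of the derivative of $V'$ lie in $[0,\frac34]$. Hence $\la$ is admissible. Its restriction to $F\times\R^5$ is $d((1-\beta)h)$, which has compact support.

Let $\Phi$ be the cotangent lift of the diffeomorphism $(q,u)\mapsto(\Theta(u)q,u)$ of $\R^m\times\R^5$. This diffeomorphism preserves $V+V'$, because $K$ preserves $V$ and $\Theta$ is constant along $V'$. The lift preserves $\beta h$, because $\Theta$ takes values in $G$ on the support of $\beta$. Therefore $\Phi^*\la=\la$, and $\Phi$ induces a contactomorphism of the ideal boundary.

Next we compute $\Phi$ on $F\times\R^5$. For $z\in F$ we have
\[
\Phi(z,u,0)=\big(\Theta(u)z,\ u,\ -\langle\mu(z),\Theta^{-1}d\Theta\rangle\big),
\]
where $\mu$ is the moment map of the $K$-action. For $A\in\mathfrak{so}(5)$ with induced vector field $A^\#$, it is given by $\langle\mu,A\rangle=\la_0(A^\#)$. There are two cases to consider.
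\begin{itemize}
\item If $A\in\mathfrak{so}(3)$, then $A^\#$ is tangent to $F$, and $\la_0(A^\#)=dh(A^\#)=0$ on $F$.
\item On the ends of $F$, every $A^\#$ is tangent to $F$ and $\la_0|_F=0$. So $\mu=0$ there.
\end{itemize}
It follows that outside a compact set $\Phi$ preserves $F\times\R^5$ and acts on it by $(z,u)\mapsto(\Theta(u)z,u)$. The induced contactomorphism thus preserves $\p_\infty(F\times\R^5)$. The Liouville flow identifies this Legendrian with $\p P$, and under this identification the contactomorphism acts as $\psi$. By Lemma~\ref{lem: contacto}, we obtain a Legendrian loop with monodromy $\psi$.

Finally, the form $(\la_0-dh)+\la_{\std}$ on $\C^m\times\C^5$ is admissible and vanishes on $F\times\R^5$. By Subsection~\ref{sub: fillings}, our Legendrian is therefore isotopic to the symmetric double of $F\times\R^4$. Proposition~\ref{prop: double} gives a parametrized isotopy from this double to the boundary of a flexible embedding of $P$. Conjugating the loop by these isotopies completes the proof.
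\end{proof}

From now on $\psi$ also denotes the monodromy of this loop. Only its homotopy class enters the computations.

\subsection{The monodromy}

By Proposition~\ref{prop: F}(b), the manifold $F$ has one handle of each index $0$, $4$, $m-4$ and $m-1$. The cocore of the $(m-4)$-handle is a disk $\Delta$, namely a sphere $S^4\times\{\mathrm{pt}\}$ with a disk removed. The cocore of the $(m-1)$-handle is an arc $I$, disjoint from $\Delta$, that joins the two components of $\p F$.

Multiplying by $D^5$ gives a handle decomposition of $P$. The $(m-4)$-handle is attached along $\{\mathrm{pt}\}\times S^{m-5}\subset S^4\times S^{n-5}$, which lies in a ball, and the $(m-1)$-handle is trivially attached. Hence
\begin{equation}\label{eq: splitting}
P\cong(S^4\times D^{n-4})\bsum P_0,\qquad P_0\simeq S^{n-9}\vee S^{n-6}.
\end{equation}
Let $a\in\pi_4(P)$ be the class of the first summand. Since $n\geq18$, the map $a$ induces an isomorphism on $\pi_i$ for $i\leq8$.

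Dually, up to homotopy, $P$ is obtained from $\p P$ by attaching a $6$-cell and a $9$-cell along the spheres
\[
c=\p(I\times D^5),\qquad b=\p(\Delta\times D^5),
\]
followed by cells of dimensions $n-4$ and $n$. We can now restate Theorem~\ref{thm: intro_loop} more precisely.

\begin{theorem}\label{thm: loop}
Let $j\colon\p P\to P$ be the inclusion. The monodromy of the loop in Proposition~\ref{prop: loop} satisfies
\[
j_*\psi_*(c)=0\in\pi_5(P),\qquad j_*\psi_*(b)=a\circ\alpha\neq0\in\pi_8(P).
\]
Since $j_*(b)=0$, it does not preserve the kernel of $j_*$ on $\pi_8$.
\end{theorem}

\begin{proof}
Define $R\colon P\to S^4$ by $R(z,u)=r(z)$, and orient $a$ so that $R\circ a$ has degree one. Then $R_*$ is inverse to $a_*$ on $\pi_i$ for $i\leq8$. By the equivariance of $r$,
\[
R\psi(z,u)=\begin{cases}\theta(u/|u|)\,r(z)&\text{on }F\times\p D^5,\\ e_0&\text{on }\p F\times D^5.\end{cases}
\]
Since $G$ fixes $e_0$, a homotopy of $r|_I$ or $r|_\Delta$ relative to the boundary induces a homotopy of $R\psi$ on $c$ or $b$, respectively.

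The restriction $r|_I$ is a loop in $S^4$ and so contracts. Hence $R\psi|_c$ is null-homotopic. The restriction $r|_\Delta\colon(\Delta,\p\Delta)\to(S^4,e_0)$ has degree $\pm1$, so up to a reflection it is homotopic to the quotient map $D^4\to D^4/\p D^4$. After this homotopy, $R\psi|_b$ is the map defining $\pm J_4(\theta)$. This class is $\alpha$, by Lemma~\ref{lem: theta} and because $2\alpha=0$.
\end{proof}

\section{Applications}\label{sec: applications}

The class $\alpha$ has order two, so it can distinguish only finitely many fillings in a simply connected setting. To obtain infinitely many, we place $P$ inside a manifold with fundamental group $\Z$ in infinitely many ways.

\subsection{Regluing a flexible filling}\label{sub: regluing}

Let $f\colon P\to B^{2n}$ be the flexible embedding of Proposition~\ref{prop: loop}. Its loop extends to a contact isotopy of the sphere, and then to a Hamiltonian isotopy of $\C^n$ that is conical at infinity. Applying this isotopy to $f$ gives a second flexible embedding $f'\colon P\to B^{2n}$, with
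\[
f'|_{\p P}=f|_{\p P}\circ\psi .
\]

Using \eqref{eq: splitting}, define
\[
Q=(S^1\times D^{n-1})\bsum P=T\bsum P_0,\qquad T=(S^1\times D^{n-1})\bsum(S^4\times D^{n-4}).
\]
Let $t$ generate $\pi_1(Q)$. Let $\tau$ be a framing of $Q$ that is induced by $f$ on $P$ and has vanishing Maslov class on $S^1\times D^{n-1}$.

For $k\geq1$, represent $(1+t^k)a\in\pi_4(T)$ by an embedded sphere. Its normal bundle is trivial, because $T$ is parallelizable and $n-4>4$. Join a tubular neighborhood of this sphere to $P_0$ by a band, and push the result into the interior of $Q$. This gives an embedding
\[
e_k\colon P\to\operatorname{int}Q,\qquad (e_k)_*a=(1+t^k)a,
\]
which is isotopic to the inclusion on $P_0$. The framing $e_k^*\tau$ is homotopic to that of $f$, since the two agree on $P_0$ and $\pi_4(U(n))=0$. The complement
\[
C_k=Q\setminus\operatorname{int}e_k(P)
\]
is a connected cobordism from $\p P$ to $\p Q$.

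\begin{lemma}\label{lem: same boundary}
There is a Legendrian embedding $\iota\colon\p Q\to S^{2n-1}$ such that every $C_k$ has a flexible embedding in $[0,1]\times S^{2n-1}$ with negative end $f|_{\p P}$ and positive end $\iota$.
\end{lemma}

\begin{proof}
Let $\iota$ be the boundary of a flexible embedding of $(Q,\tau)$, which exists by Lemma~\ref{lem: existence}(a). By Lemma~\ref{lem: existence}(b), $C_k$ has a flexible embedding with negative end $f|_{\p P}$ whose concatenation with $f$ is a flexible embedding of $Q$ with framing $\tau$. The handles of $Q$ have index at most $n-6$, so Lemma~\ref{lem: uniqueness} shows that the positive end is Legendrian isotopic to $\iota$. A Hamiltonian isotopy supported in the positive cylindrical end makes it equal to $\iota$.
\end{proof}

Let $M=Q\cup_\p\overline Q$ be the smooth double of $Q$, with folding map $\phi\colon M\to Q$. The differential of $\phi$ reverses the normal direction to $\p Q$ as one crosses $\p Q$. After complexifying, we can interpolate between the two signs by $e^{is}$, $0\leq s\leq\pi$. Thus $TM\otimes\C\cong\phi^*(TQ\otimes\C)$, and $\tau$ extends over $M$.

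Let $C$ be $\overline Q$ with an open disk removed. By Lemma~\ref{lem: existence}(b), $C$ has a flexible embedding with negative end $\iota$ and with the extended framing.

\begin{definition}
Let $\La\cong S^{n-1}$ be the positive end of $C$. For $k\geq1$, let $L_k$ be the concatenation
\[
L_k=f'(P)\cup C_k\cup C .
\]
\end{definition}

The Legendrian $\La$ does not depend on $k$. Using $f$ in place of $f'$ would give $M$ with a disk removed, for every $k$. The manifold $L_k$ is obtained from this one by cutting out $e_k(P)$ and gluing $P$ back along $e_k\circ\psi$.

\subsection{Distinguishing the fillings}

\begin{proposition}\label{prop: pi8}
We have $\pi_1(L_k)\cong\Z$, and $\pi_8(L_k)$ is isomorphic to the module $\Pi_k$ of Lemma~\ref{lem: module}.
\end{proposition}

\begin{proof}
Put $Y_k=M\setminus\operatorname{int}e_k(P)$ and $M_k=Y_k\cup_{e_k\circ\psi}P$. The manifold $M_k$ is $L_k$ with an $n$-cell attached, so it suffices to compute for $M_k$.

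We claim that the inclusion $\overline Q\subset Y_k$ induces isomorphisms on $\pi_i$ for $i\leq n-6$. Removing $e_k(P_0)$ from $Q$ leaves the union of $T$ and a collar of $\p Q$. So up to homotopy $M\setminus e_k(P_0)$ is obtained from $\overline Q$ by attaching the cocores of the $4$-handle and the $1$-handle of $T$. These have dimensions $n-4$ and $n-1$. Next, $Y_k$ is obtained from $M\setminus e_k(P_0)$ by removing a neighborhood of a $4$-sphere and an arc, and these have codimension at least $n-4$. Thus the inclusions of $\overline Q$ and of $Y_k$ in $M\setminus \operatorname{int}e_k(P_0)$ are both $(n-5)$-connected, and the claim follows.

The folding map $\phi$ restricts to the identity on $\overline Q$. It therefore identifies $\pi_i(Y_k)$ with $\pi_i(Q)$ in this range, and it takes the gluing map $\p P\to Y_k$ to $e_k\circ j\circ\psi$.

Up to homotopy, $M_k$ is obtained from $Y_k$ by attaching cells of dimensions $6$, $9$, $n-4$ and $n$. In particular $\pi_1(M_k)=\pi_1(Q)=\Z$. By Theorem~\ref{thm: loop}, the attaching classes of the first two cells are
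\[
(e_k)_*j_*\psi_*(c)=0,\qquad (e_k)_*j_*\psi_*(b)=((1+t^k)a)\circ\alpha .
\]
The last two cells do not affect $\pi_8$. Hence $\pi_8(M_k)$ is the quotient of $\pi_8(Q\vee S^6)$ by the submodule generated by $((1+t^k)a)\circ\alpha$. Finally,
\[
Q\simeq S^1\vee S^4\vee S^{n-9}\vee S^{n-6},
\]
and since $n\geq18$ the last two spheres do not affect $\pi_8$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: intro_main}]
Each $L_k$ is a concatenation of flexible Lagrangians, so it is a flexible, and in particular exact, filling of $\La$. Its fundamental group is generated by a loop in $C$. This loop preserves orientation and has Maslov index zero by the choice of $\tau$. So $L_k$ is orientable and its Maslov class vanishes.

By Proposition~\ref{prop: pi8} and Lemma~\ref{lem: module}, exactly $2^k$ elements of $\pi_8(L_k)$ have finite orbit under $\pi_1(L_k)$. This number is a homotopy invariant.
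\end{proof}

\begin{remark}
Question~\ref{q: EGL} has a negative answer for simply connected fillings too. Run the same construction with $Q=P$ and with $e_k$ replaced by an embedding isotopic to the identity. We obtain two simply connected flexible fillings of one Legendrian sphere. Their eighth homotopy groups are $\pi_8(S^4\vee S^6)\cong\F_2^3$ and its quotient by $a\circ\alpha$, which is $\F_2^2$.
\end{remark}

\subsection{Closed Lagrangians}

\begin{proof}[Proof of Corollary~\ref{cor: intro_closed}]
Let $W$ be obtained from $B^{2n}$ by attaching a Weinstein $n$-handle along $\La$. The union of $L_k$ with the core of the handle is a closed exact Lagrangian diffeomorphic to $M_k$. By the proof of Proposition~\ref{prop: pi8}, these manifolds are pairwise non-homotopy-equivalent.

Since $L_k$ is flexible, the ball is Weinstein homotopic to $T^*L_k$ with handles attached away from $\La$, and the critical ones are loose in the complement of $\La$. We may therefore attach the handle along $\La$ first. This presents $W$ as $T^*M_k$ together with a flexible cobordism, so $M_k$ is flexible.

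Now let $n$ be even. The formal class of a Legendrian sphere is then determined by its rotation class and its Thurston--Bennequin invariant; see \cite[Section 4]{EGL}. The rotation class of $\La$ vanishes, because the framing of $C$ extends over the removed disk. Also
\[
\chi(M_k)=\chi(M)=2\chi(Q)=2,
\]
so $\chi(L_k)=1$. The Thurston--Bennequin invariant equals the Euler characteristic of an orientable filling, up to a sign depending only on $n$, so it agrees with that of the standard unknot. Thus $\La$ is formally isotopic to the standard unknot, and $W$ is diffeomorphic to $T^*S^n$ in the standard formal class.
\end{proof}

\end{document}
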